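# Spanners for Ball Graphs without Quadtrees

Claude

*Autonomous unpublished manuscript*

## Abstract

Short proofs are given for the spanner theorems of Fürer and Kasiviswanathan. Every intersection graph of $n$ balls in $\mathbb{R}^k$ has a $(1+\epsilon)$-spanner with $O(n\epsilon^{1-k})$ edges. For unit balls, such a spanner is computed in $O(\epsilon^{1-k})$ times the cost of one bichromatic closest pair problem. For arbitrary balls it is computed in sub-quadratic time, whatever the ratio of the radii. One grid and repeated splitting at medians take the place of the original hierarchical decomposition. Every original construction bound is matched or improved.

## 1 Introduction

A spanning subgraph $G'$ of a weighted graph $G$ is a *$(1+\epsilon)$-spanner* if its shortest path distances satisfy $d_{G'}(u,v)\le(1+\epsilon)d_G(u,v)$ for all $u,v$. In a *ball graph* the vertices are centers of balls, and intersecting balls are joined by an edge whose weight is the distance between their centers. Such graphs are a common model of wireless networks. They can be dense, so one wants to find a sparse spanner without listing their edges.

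Fürer and Kasiviswanathan [FK06] showed how to do this. For unit balls they build compressed quadtrees, find neighborhoods of tree nodes by an amortized traversal, bound the stretch by induction over the trees, and then sparsify. For arbitrary balls they add radius levels, buckets of shifted cells, dynamic range searching, and a second stretch analysis. In the plane, Kaplan *et al.* [KMR+20] later reached near-linear time for arbitrary disks by using dynamic weighted nearest neighbor search. With the structure of Liu [Liu22], their expected time is $O(n\epsilon^{-2}\log^4 n)$.

We reprove the construction theorems of [FK06] (Theorems 1, 2 and 5 there) by computing a cone graph exactly. This graph is sparse by definition, its stretch follows from one inequality, and its cone conditions are just comparisons of coordinates. The closest pair and halfspace subroutines are those of [FK06], and none of the lemmas of that paper is assumed.

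The ingredients have the following origins. Cone graphs are due to Yao [Yao82], and their $\Theta$-version to Clarkson [Cla87] and Keil [Kei88]; see [RS91] for higher dimensions. Linking a ball only to balls at least as large, and solving closest pair problems between grid cells, are both ideas of [FK06]. Peleg and Roditty [PR10] and Eppstein and Khodabandeh [EK22] repair a spanner of the complete graph, as we do in Section 3; see also [BHR+26]. Closest to Section 4 is the work of An and Oh [AO22] on directed transmission graphs in the plane. They replace a Yao-graph by a $\Theta$-graph and compute it with range trees and binary search. Our contribution is to assemble these ideas into a proof of the full bounds in every dimension. For arbitrary radii this requires bounding the cost of all cones together, which we do with Hölder's inequality.

## 2 Preliminaries

Fix $k\ge2$ and let $0<\epsilon\le1$. The input $\mathcal D$ consists of $n$ closed balls $D_p$ of radius $r_p$, one centered at each point $p$ of a set $\mathcal P\subset\mathbb{R}^k$. Write $|uv|$ for Euclidean distance. The ball graph $G$ has an edge $uv$ iff $|uv|\le r_u+r_v$. To bound the stretch of a subgraph, it suffices to consider the endpoints of edges of $G$.

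We use a real RAM with the floor function. Constants may depend on $k$ and on an arbitrarily small fixed $\delta>0$, and $\tilde O$ hides powers of $\log n$. Our reductions are deterministic. With a randomized subroutine, the time bounds hold in expectation.

Let $T(n)=n^cf(n)$, $c\ge1$, bound the time to find a closest red-blue pair among $n$ colored points in $\mathbb{R}^k$. We take $f$ nondecreasing and $T(n)=\Omega(n\log n)$. Both conventions are tacit in [FK06], where costs are summed over cells and the input is sorted.

### 2.1 Modified Θ-graph and Our Results

Let $M=\lceil4\sqrt k/\epsilon\rceil$. Cut each facet of $[-1,1]^k$ into closed cubes of side $1/M$, and form the cone from the origin over each of them. This gives $N=\Theta(\epsilon^{1-k})$ cones. Every nonzero vector lies in at least one and at most $O(1)$ cones, which can be listed in constant time.

Suppose the cone $C$ comes from the facet $h(x)=1$, where $h(x)=\pm x_j$. We call $h$ the *height*. For suitable integers $z_i$, the cone is defined by the $2k-2$ linear inequalities
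$$z_i\,h(x)\le Mx_i\le(z_i+1)\,h(x)\qquad(i\ne j).$$
Its nonzero vectors satisfy $0<h(x)\le|x|$. The small cubes have diameter at most $\epsilon/4$, so
$$|x-y|\le\tfrac{\epsilon}{4}|x|\qquad\text{whenever }x,y\in C\text{ and }h(x)=h(y).\tag{1}$$

Call an ordered pair $(u,w)$ of distinct centers a *$C$-pair* if $w-u\in C$ and $r_u\le r_w$. For each $u$ and $C$, consider the $C$-pairs $(u,w)$ that are edges of $G$. If there are any, *select* the one whose $w$ is lowest. Ties in height are always broken by index. The selected pairs form an undirected subgraph $H$ of $G$ with at most $nN$ edges.

**Lemma 1.** *Every edge $uv$ of $G$ satisfies $d_H(u,v)\le(1+\epsilon)|uv|$.*

**Proof.** We use induction over the edges in order of length. Let $r_u\le r_v$, take a cone $C$ containing $v-u$, and let $(u,w)$ be the selected $C$-pair. If $w=v$ we are done. Otherwise, since $h(u)<h(w)\le h(v)$, the segment $uv$ has a point $w'$ at the same height as $w$. By (1), $|ww'|\le\frac\epsilon4|uw|$. Hence
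$$|wv|\le|ww'|+|uv|-|uw'|\le|uv|-|uw|+2|ww'|\le|uv|-(1-\tfrac\epsilon2)|uw|.$$
In particular $|wv|<|uv|\le r_u+r_v\le r_w+r_v$, so $wv$ is a shorter edge of $G$. As $(1+\epsilon)(1-\frac\epsilon2)\ge1$, induction gives
$$d_H(u,v)\le|uw|+(1+\epsilon)|wv|\le(1+\epsilon)|uv|.\qquad\square$$

**Scanning:** Any list of $m$ pairs that includes the selected ones yields $H$ in time $O(m+nN)$. Go through the list and record, for each $u$ and $C$, the lowest $w$ such that $(u,w)$ is both a $C$-pair and an edge.

We prove the following bounds for constructing $(1+\epsilon)$-spanners with $O(n\epsilon^{1-k})$ edges.

**Unit Ball Graphs:** The time is $O(\epsilon^{1-k}T(n))$, which is $O(\epsilon^{-1}n\log n)$ in the plane. The bounds of [FK06] have an additional term $n\epsilon^{-k}$.

**Ball Graphs:** Let $d=1-1/(\lfloor k/2\rfloor+2)$. The time is $O(n^{2d+\delta}N^{2-2d})$. The bound of [FK06] is $O(n^{2d+\delta}\epsilon^{-kd}\log^d\rho+n\epsilon^{-k})$, where $\rho$ is the ratio of the largest radius to the smallest. Since $d\ge2/3$, we have $N^{2-2d}\le N^d=O(\epsilon^{-kd})$.

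If $N>n$, then $G$ itself has fewer than $nN$ edges, and listing them in time $O(n^2)$ meets both bounds. In proving these bounds we therefore assume $N\le n$.

## 3 Spanners for Unit Disk Graphs

Let all radii be $1$, so that the edges are the pairs at distance at most $2$. The construction is the same in every dimension, and we describe it for general $k$. We take $\epsilon\le1/3$ and obtain stretch $1+3\epsilon$. Dividing the given $\epsilon$ by $3$ then yields the theorems.

**Euclidean Spanner:** Let $S$ be a $(1+\epsilon)$-spanner with $O(nN)$ edges of the complete Euclidean graph on $\mathcal P$. Lemma 1 supplies one, if all centers are given a common radius so large that all balls meet.

**Far Neighbors:** Partition space into a grid of half-open cubes of diameter $\epsilon$. Two cells are *far neighbors* if the distance between their centers lies in $[2-3\epsilon,2+\epsilon]$.

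**Edges of $G'$:** Take the edges of $S$, together with a closest pair of input points between every two non-empty far neighbors. Discard all pairs at distance greater than $2$. What remains is a subgraph $G'$ of $G$.

**Lemma 2.** *Each cell has $O(N)$ far neighbors. Hence $G'$ has $O(nN)$ edges.*

**Proof.** The far neighbors of a cell lie in a spherical shell with radii $2-4\epsilon$ and $2+2\epsilon$. The shell has volume $O(\epsilon)$, and each cell has volume $\Theta(\epsilon^k)$. At most $n$ cells are non-empty. $\square$

**Lemma 3.** *Every edge $uv$ of $G$ satisfies $d_{G'}(u,v)\le(1+3\epsilon)|uv|$.*

**Proof.** If $|uv|\le2-2\epsilon$, then $S$ has a path from $u$ to $v$ of total length at most $(1+\epsilon)|uv|\le2$. None of its edges is discarded.

Otherwise $2-2\epsilon<|uv|\le2$, so the cells of $u$ and $v$ are far neighbors. Let $a,b$ be their closest pair, with $a$ in the cell of $u$. Then $|ab|\le|uv|\le2$, so $ab$ is in $G'$. The distances $|ua|$ and $|bv|$ are at most $\epsilon\le2-2\epsilon$, so the first case applies to them. Since $|uv|>1$,
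$$d_{G'}(u,v)\le|uv|+2(1+\epsilon)\epsilon\le(1+3\epsilon)|uv|.\qquad\square$$

### 3.1 Algorithmic Version

**Finding the closest pairs:** The grid offsets from a cell to its far neighbors are the same for all cells. List them once, in time $O(\epsilon^{-k})$, which is $O(nN)$ because $1/\epsilon\le N\le n$. Sort the points by cell, and find all pairs of non-empty far neighbors by $O(nN)$ binary searches. Let $n_Q$ be the number of points in cell $Q$. Since $T(m)/m$ is nondecreasing, Lemma 2 bounds the cost of the closest pair problems by
$$\sum_{\{Q,Q'\}}T(n_Q+n_{Q'})\le\frac{T(n)}{n}\sum_{\{Q,Q'\}}(n_Q+n_{Q'})=O(NT(n)).$$
Thus, in every dimension, $G'$ is obtained from $S$ in time $O(NT(n))$.

**Finding $S$ in the plane:** We use the usual $\Theta$-graph sweep. A cone has the form $\{x:\lambda_1(x)\ge0,\ \lambda_2(x)\ge0\}$, with independent linear forms $\lambda_1,\lambda_2$. Insert the points, in decreasing lexicographic order of $(\lambda_1,\lambda_2)$, into a balanced search tree keyed by $\lambda_2$, in which each subtree records its lowest point. Just before inserting $u$, ask for the lowest $w$ with $\lambda_2(w)\ge\lambda_2(u)$. If it exists, $(u,w)$ is the selected pair. This costs $O(n\log n)$ per cone.

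In the plane $T(n)=O(n\log n)$, by point location in a Voronoi diagram [PS85]. We have proved the following.

**Theorem 1.** *For $n$ unit disks, a $(1+\epsilon)$-spanner of the disk graph with $O(n\epsilon^{-1})$ edges can be found in time $O(\epsilon^{-1}n\log n)$.*

### 3.2 Extension to Unit Ball Graphs

Only the sweep has to be replaced. We use Bentley's multidimensional divide-and-conquer [Ben80]. A *block* is a product $A\times B$ of non-empty subsets of $\mathcal P$. It is stored as two lists, and its *size* is $|A|+|B|$.

**Lemma 4.** *For arbitrary radii and any cone $C$, the $C$-pairs can be partitioned into blocks of total size $O(n\log^{2k}n)$, in time $O(n\log^{2k}n)$.*

**Proof.** A pair $(u,w)$ is a $C$-pair iff it passes $2k$ comparisons. These are $\lambda(u)\le\lambda(w)$ for each of the $2k-2$ linear forms $\lambda$ defining $C$, then $r_u\le r_w$, and finally $h(u)<h(w)$, which excludes $u=w$. Take a red and a blue copy of $\mathcal P$. Each comparison gives a linear order on the $2n$ copies, in which red $u$ precedes blue $w$ iff the comparison holds. (On ties, red goes first for $\le$ and blue goes first for $<$.)

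Given $s$ colored elements and $j$ orders, we partition the red-blue pairs in which red precedes blue in every order. If a color is missing, output nothing. If $j=0$, output one block. Otherwise split the elements at the median of the last order. Recurse on each half with all $j$ orders. Also recurse on the red elements of the first half and the blue elements of the second half, with the last order dropped.

Each required pair goes to exactly one of these three calls. The running time, which also bounds the output size, satisfies $t_0(s)=O(s)$ and
$$t_j(s)\le t_j(\lfloor s/2\rfloor)+t_j(\lceil s/2\rceil)+t_{j-1}(s)+O(s).$$
Hence $t_j(s)=O(s\log^js)$. $\square$

In the complete graph, a selected $C$-pair that lies in a block $A\times B$ of $C$ must end at the lowest point of $B$. Scanning these $|A|$ candidates from every block gives $S$ in time $O(Nn\log^{2k}n)$.

This is $O(NT(n))$ whenever $c>1$, which covers every known closest pair algorithm for $k\ge3$. The statement in [FK06] also permits a hypothetical algorithm with $c=1$. For that case alone, Appendix A constructs $S$ in time $O(Nn\log n)$. Together with Section 3.1, this proves the general result.

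**Theorem 2.** *For $n$ unit balls in $\mathbb{R}^k$, a $(1+\epsilon)$-spanner of the ball graph with $O(n\epsilon^{1-k})$ edges can be found in time $O(\epsilon^{1-k}n^cf(n))$.*

Agarwal *et al.* [AESW91] find a bichromatic closest pair in expected time $O((n\log n)^{4/3})$ for $k=3$, and $O(n^{2-2/(\lceil k/2\rceil+1)+\delta})$ for $k\ge4$.

**Corollary 1.** *The expected construction time is $\tilde O(n^{4/3}\epsilon^{-2})$ for $k=3$, and $O(n^{2-2/(\lceil k/2\rceil+1)+\delta}\epsilon^{1-k})$ for $k\ge4$.*

## 4 Spanners for Ball Graphs

For arbitrary radii the spanner is $H$ itself, so no further stretch analysis is needed. We locate the selected pairs by binary search inside the blocks.

**Initial Blocks:** Apply Lemma 4 to every cone, and let each block remember its cone. An ordered pair is a $C$-pair for only $O(1)$ cones. Summing over the blocks of all cones therefore gives
$$\sum|A||B|=O(n^2),\qquad\sum(|A|+|B|)=\tilde O(nN).\tag{2}$$

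**Halving:** In one *round*, treat every block $A\times B$ with $|B|>1$ as follows. Let $B'$ consist of the $\lceil|B|/2\rceil$ lowest points of $B$. Let $A'$ consist of the points of $A$ that have a $G$-neighbor in $B'$. Replace the block by
$$A'\times B'\qquad\text{and}\qquad(A\setminus A')\times(B\setminus B'),$$
omitting empty products. Neither sum in (2) increases.

**Lemma 5.** *After $\lceil\log_2n\rceil$ rounds the blocks contain $\tilde O(nN)$ pairs, among them all selected pairs.*

**Proof.** Let a selected $C$-pair $(u,w)$ lie in a block $A\times B$ of $C$. All pairs of this block are $C$-pairs, so $w$ is the lowest neighbor of $u$ in $B$. Hence $u\in A'$ iff $w\in B'$, and the pair survives the round. At the end every $B$ is a single point, so the second sum in (2) bounds the number of pairs. $\square$

### 4.1 Algorithmic Version

**Halving one block:** Let $a=|A|$ and $b=|B'|$. The balls $D_u$ and $D_w$ meet iff
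$$(|w|^2-r_w^2)-2u\cdot w-2r_ur_w\le r_u^2-|u|^2 .$$
So, as in [FK06], testing whether $u\in A'$ is a halfspace emptiness query on the points $(w,r_w,|w|^2-r_w^2)\in\mathbb{R}^{k+2}$, $w\in B'$.

Put $q=\lfloor(k+2)/2\rfloor$, so that $d=q/(q+1)$. We use the static case of a theorem of Agarwal and Matoušek [AM95]: for $b\le m\le b^q$, any $b$ points in $\mathbb{R}^{k+2}$ can be preprocessed in time $O(m^{1+\delta})$ so that an emptiness query takes time $\tilde O(b/m^{1/q})$.

Let $m$ be the number in $[b,b^q]$ nearest to $(ab)^d$. Then $m\le(ab)^d+b$ and $ab/m^{1/q}\le(ab)^d+a$. After rescaling $\delta$, the block is halved in time
$$O\big(n^\delta\big((|A||B|)^d+|A|+|B|\big)\big).\tag{3}$$

**Cost of a round:** We have $(|A||B|)^d\le(|A||B|)^{2d-1}(|A|+|B|)^{2-2d}$. The exponents $2d-1$ and $2-2d$ are positive and sum to $1$. Hölder's inequality and (2) give
$$\sum(|A||B|)^d\le\Big(\sum|A||B|\Big)^{2d-1}\Big(\sum(|A|+|B|)\Big)^{2-2d}=\tilde O(n^{2d}N^{2-2d}).$$
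Since $N\le n$, we also have $nN\le n^{2d}N^{2-2d}$. This accounts for the linear terms in (3), for the initial blocks, and for the final scan of the pairs in Lemma 5. The number of rounds and the other logarithms are absorbed in $n^\delta$.

Alternatively, let $Adj(\mathcal D)$ be the time needed to list the edges of $G$. Scanning that list in both orientations gives $H$ in time $O(Adj(\mathcal D)+nN)$, for any $N$. Running the two methods side by side gives the following.

**Theorem 3.** *For $n$ balls of arbitrary radii in $\mathbb{R}^k$ and any $\delta>0$, a $(1+\epsilon)$-spanner of the ball graph with $O(n\epsilon^{1-k})$ edges can be found in time*
$$O\big(\min\{\,n^{2d+\delta}\epsilon^{-2(1-d)(k-1)},\ Adj(\mathcal D)+n\epsilon^{1-k}\,\}\big),$$
*where $d=1-1/(\lfloor k/2\rfloor+2)$.*

## 5 Concluding Remarks

The exponent $2(1-d)(k-1)$ in Theorem 3 is below $4$ in every dimension.

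For disks, $u\in A'$ iff $\min_{w\in B'}(|uw|-r_w)\le r_u$. Point location in a static additively weighted Voronoi diagram [For87] therefore halves a block in time $O((|A|+|B|)\log n)$. The same algorithm then runs in deterministic time $O(\epsilon^{-1}n\log^6n)$. Compared with [KMR+20, Liu22], this saves a factor $\epsilon^{-1}$ and the dynamic data structure, and loses two logarithms.

The paper [FK06] also treats separators, diameter approximation, and a converse reduction from closest pairs to spanners. Those results are separate from the construction theorems and are not reproved here.

## Appendix A: The Case c = 1 of Theorem 2

Here we remove the extra logarithms from the construction of the Euclidean spanner $S$. This matters only if, for some $k\ge3$, bichromatic closest pairs can be found faster than $n\log^{2k}n$. Treating each direction with its own thin regions is a known device; compare [CCL+24].

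We use the well-separated pair decomposition of Callahan and Kosaraju [CK95] with constant separation. For $n$ points in $\mathbb{R}^k$, it gives in time $O(n\log n)$ a binary tree with the points as leaves, and $O(n)$ ordered pairs $(A,B)$ of leaf sets of disjoint subtrees. For any distinct points $x,y$, some pair has $x\in A$, $y\in B$, and both diameters at most $|xy|/8$.

**Edges of $S$:** For each cone $C$, fix a unit vector $e\in C$ and write $x=t(x)e+x^\perp$, with $x^\perp$ orthogonal to $e$. The linear map $\varphi(x)=t(x)e+(4/\epsilon)x^\perp$ shortens no vector. Decompose $\varphi(\mathcal P)$, and regard the resulting sets as subsets of $\mathcal P$. For each pair $(A,B)$, join a point $a\in A$ maximizing $t$ to a point $b\in B$ minimizing $t$. These extremes are computed bottom-up in the tree. In total we get $O(nN)$ edges in time $O(Nn\log n)$.

**Lemma 6.** *All $u,v\in\mathcal P$ satisfy $d_S(u,v)\le(1+\epsilon)|uv|$.*

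**Proof.** We use induction on $L=|uv|$, the case $L=0$ being trivial. Take a cone containing $v-u$. By (1), $v-u$ is within $\epsilon L/4$ of a positive multiple of $e$. Hence
$$|(v-u)^\perp|\le\epsilon L/4,\qquad t(v-u)\ge L/2,\qquad|\varphi(v-u)|\le2L.$$
So some pair has $u\in A$ and $v\in B$, with $\varphi(A)$ and $\varphi(B)$ of diameter at most $L/4$. Let $ab$ be its edge.

The vectors $a-u$ and $v-b$ have length at most $L/4$ and orthogonal parts of length at most $\epsilon L/16$. Their $t$-values are nonnegative by the choice of $a$ and $b$. It follows that $t(b-a)\ge0$ and $|(b-a)^\perp|\le3\epsilon L/8$. Adding the parallel and orthogonal parts of the three vectors gives
$$|ua|+|ab|+|bv|\le t(v-u)+\epsilon L/2\le(1+\epsilon/2)L.$$
By induction, replacing $ua$ and $bv$ with paths in $S$ adds at most $\epsilon(|ua|+|bv|)\le\epsilon L/2$. $\square$
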